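\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ed}{ed}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\parref}[1]{\textbf{\ref{#1}}}

\title{Tschirnhaus transformations with prescribed radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In characteristic zero, Tschirnhaus transformations involving only square roots
remove arbitrarily many parameters from the general polynomial, provided its
degree \(n\) is large. The same is true of \(p\)-th roots for any one prime
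\(p\), and the radicals needed to make given power sums of the roots vanish are
determined exactly. When all radicals are allowed, the construction removes
\((2-o(1))\log_2\log_2 n\) parameters, twice as many as the classical method.
\end{abstract}
\maketitle

\section*{Introduction}
Let \(P = T^n + a_1T^{n-1} + \cdots + a_n\) be the general polynomial of degree
\(n \geq 5\) over a field \(\kk\) of characteristic \(0\). A Tschirnhaus
transformation replaces a root \(\theta\) of \(P\) by a polynomial expression
\(x = g(\theta)\), chosen so that the equation for \(x\) depends on few
parameters. How few is possible depends on the irrationalities allowed in the
coefficients of \(g\), and the problem of finding out goes back to Hamilton and
Klein in \cite{Hamilton, Klein}; see \cite{BR:Tschirnhaus},
\cite[\S4.1]{FKW}, and \cite{FW} for modern formulations. With no
irrationalities, the answer is the essential dimension of the symmetric group,
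for which the best known upper bound is \(n-3\), see \cite{BR:ED}. With
arbitrary algebraic functions of few variables, the problem is that of
resolvent degree, which Reichstein and Scavia recently bounded by
\(n - \sqrt{n}\) in \cite{RS}.

Between these two lie the radicals. Brauer proved in \cite{Brauer} that they
remove any number \(k\) of parameters once \(n\) is large. The efficient form
of his argument, due to Leep--Schmidt and Wooley in
\cite{LS, Wooley:Local, Wooley:Solvable}, requires \(\log_2\log_2 n\) to be
about \(k\), the same growth as that of Hamilton's numbers in \cite{SH}. It
also uses radicals of every prime index up to \(k\). Birch's variant in
\cite{Birch} gets by with odd radicals, but again of unbounded index. For
square roots, with which Klein reduced the quintic to one parameter, these
methods save only a bounded number of parameters, and no unbounded saving
appears to have been known for radicals of any bounded index.

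This article shows that a single prime suffices. Put
\(F \coloneqq \kk(a_1,\ldots,a_n)\). For a set of primes \(\Sigma\), let
\(F^\Sigma\) be the smallest extension of \(F\) in an algebraic closure which
contains all \(p\)-th roots of its elements for every \(p \in \Sigma\). Let
\(\ed_\Sigma(n)\) be the least transcendence degree over \(\kk\) of the
coefficients of the minimal polynomial of a generator of \(F^\Sigma[T]/(P)\)
over \(F^\Sigma\).

\begin{TheoremA}
For every nonempty set of primes \(\Sigma\), the difference
\(n - \ed_\Sigma(n)\) tends to infinity with \(n\).
\end{TheoremA}

The precise result is \parref{construction-main}: finitely many power sums
\(\Tr(x^j)\), \(j \in J\), can be made to vanish for all large \(n\) if and
only if \(\Sigma\) contains each prime dividing an element of \(J\). Thus ruler
and compass suffice for \(j = 1,2,4,\ldots,2^k\). A quantitative form of the
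construction halves the top exponent in the classical bound for radicals. Write
\(\ed_{\mathrm{rad}}(n)\) for \(\ed_\Sigma(n)\) when \(\Sigma\) is the set of
all primes.

\begin{TheoremB}
If \(d \geq 2\) and \(n \geq 2^{25d^62^d}\), then
\(\ed_{\mathrm{rad}}(n) \leq n - 2d - 1\). Consequently,
\[
\ed_{\mathrm{rad}}(n) \leq n - (2-o(1))\log_2\log_2 n.
\]
\end{TheoremB}

This is proved in \parref{bounds-main}. Neither theorem determines the order of
growth of \(n - \ed_\Sigma(n)\). The degrees required in Theorem A come from a
nested recursion and are enormous, and Theorem B overtakes the classical bound
only for large \(d\).

The earlier methods stop short of Theorem A because they apply to arbitrary
forms, for which the corresponding statement is false. For instance,
\((\sum a_iX_i^3)(\sum a_iX_i^5)\) is a form of degree \(8\) in \(n\) variables
with no nontrivial zero over \(F^{\{2\}}\), as is seen from a valuation giving
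the \(a_i\) independent values. The construction here uses instead the
multiplication in the root field. As in \cite{Brauer, Birch}, the aim is to
find elements \(v_1,\ldots,v_N\) on whose span the equations are diagonal,
meaning that the mixed monomials \(v_1^{\alpha_1}\cdots v_N^{\alpha_N}\) have
trace zero. Replacing each \(v_i\) by \(u^{s_i}v_i\), with \(s_i\) an integer
\emph{of either sign}, turns one such condition into an equation for \(u\) of
degree \(\gcd(\alpha_1,\ldots,\alpha_N)\). This is a proper divisor of the
original degree, so the induction never meets a new prime. The monomials can
moreover be ordered so that no substitution spoils the previous ones. This is
carried out in \S\parref{section-construction}.

Two questions remain particularly attractive. First, it is power sums that are
made to vanish here, and it would be interesting to remove unboundedly many
\emph{coefficients} of the polynomial by square roots. Second, the variety on
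which the first \(k\) power sums vanish is Fano as soon as \(k(k+1)/2 < n\).
Reichstein and Scavia ask whether this range governs resolvent degree, and one
may likewise ask whether radicals can save a positive power of \(n\).

\section{Diagonalization construction}\label{section-construction}
The goal of this section is \parref{construction-main}, and the heart of the
matter is \parref{construction-induction}. Here and in
\S\parref{section-bounds}, \(K\) is a field of characteristic \(0\),
\(E = K(\theta)\) is a field extension of degree \(n\), and
\(\Tr \colon E \to K\) is the trace. For an integer \(D \geq 0\), put
\[
R_D \coloneqq \{f(\theta) : f \in K[T],\ \deg f \leq D\}
\quad\text{and}\quad
Q_D \coloneqq \{A/B : A, B \in R_D \setminus \{0\}\}.
\]
Then \(R_D \cdot R_{D'} \subseteq R_{D+D'}\). If \(D < n\), then \(R_D\) has
dimension \(D+1\), so any \(D\) homogeneous linear equations have a nonzero
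solution in \(R_D\).

\subsection{An example}\label{construction-example}
Consider the single equation \(\Tr(x^5) = 0\). It is diagonal on the span of
\(v, w \in E\) when four mixed monomials have trace zero. Look for \(v\) and
\(w\) in the form \(v = u_2u_3^2u_4\) and \(w = u_1/u_2u_3\), so that
\begin{align*}
v^4w & = u_1 \cdot (u_2^3u_3^7u_4^4), &
v^3w^2 & = (u_1^2) \cdot u_2 \cdot (u_3^4u_4^3), \\
v^2w^3 & = (u_1^3u_2^{-1}) \cdot u_3 \cdot (u_4^2), &
vw^4 & = (u_1^4u_2^{-3}u_3^{-2}) \cdot u_4.
\end{align*}
The \(l\)-th monomial is linear in \(u_l\), and the later unknowns occur in it
with nonnegative exponents. Suppose \(n \geq 75\), and agree in advance that
\(u_4 \in R_1\), \(u_3 \in R_3\), and \(u_2 \in R_{16}\). Then
\(u_2^3u_3^7u_4^4\) will lie in \(R_{73}\), so the first condition is met by
any nonzero \(u_1 \in R_{74}\) with \(\Tr(u_1R_{73}) = 0\), whatever is chosen
afterwards. Next choose nonzero \(u_2\), \(u_3\), and \(u_4\) in turn such that
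\[
\Tr(u_1^2u_2R_{15}) = 0, \qquad
\Tr(u_1^3u_2^{-1}u_3R_2) = 0, \qquad
\Tr(u_1^4u_2^{-3}u_3^{-2}u_4) = 0.
\]
These are systems of \(16\), \(3\), and \(1\) linear equations. In this way the
quintic is diagonalized without solving any quadratic or cubic equation.

\subsection{Notation}\label{construction-notation}
Fix a set of primes \(\Sigma\). A \emph{\(\Sigma\)-number} is a positive
integer all of whose prime factors lie in \(\Sigma\); in particular, \(1\) is a
\(\Sigma\)-number. Call \(K\) \emph{\(\Sigma\)-closed} if each of its elements
is a \(p\)-th power for every \(p \in \Sigma\), and hence a \(j\)-th power for
every \(\Sigma\)-number \(j\).

For \(\alpha \in \ZZ_{\geq 0}^N\) and \(v = (v_1,\ldots,v_N) \in (E^\times)^N\),
write \(|\alpha| \coloneqq \sum \alpha_i\) and
\(v^\alpha \coloneqq \prod v_i^{\alpha_i}\). Call \(\alpha\) \emph{mixed} if at
least two of its entries are nonzero, and \emph{primitive} if its entries have
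greatest common divisor \(1\). For \(u \in E^\times\) and \(s \in \ZZ^N\),
write \(u^s \coloneqq (u^{s_1},\ldots,u^{s_N})\) in the group \((E^\times)^N\),
so that \((u^s)^\alpha = u^{\langle s,\alpha\rangle}\).

The first statement explains why it is enough to deal with mixed monomials.

\begin{Lemma}\label{construction-diagonal}
Assume \(K\) is \(\Sigma\)-closed. Let \(h_1,\ldots,h_r \in E\), let
\(j_1,\ldots,j_r\) be \(\Sigma\)-numbers, and put \(N \coloneqq 2^r\). Suppose
that \(v \in (E^\times)^N\) satisfies \(\Tr(h_iv^\alpha) = 0\) whenever
\(|\alpha| = j_i\) and either \(\alpha\) is mixed or \(j_i = 1\). Then the
\(K\)-span of \(v_1,\ldots,v_N\) contains a nonzero \(x\) with
\(\Tr(h_ix^{j_i}) = 0\) for all \(i\).
\end{Lemma}

\begin{proof}
For \(x = \sum \lambda_lv_l\), the equations read
\(\sum_l \Tr(h_iv_l^{j_i})\lambda_l^{j_i} = 0\). Any \(r\) diagonal equations
in \(2^r\) variables whose degrees are \(\Sigma\)-numbers have a nontrivial
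solution. Indeed, by induction, the first \(r-1\) have nontrivial solutions
\(\lambda'\) and \(\lambda''\) supported on the two halves of the variables.
They then vanish on every \(X\lambda' + Y\lambda''\), where the last equation
becomes \(c'X^{j_r} + c''Y^{j_r} = 0\), and this has a nontrivial solution as
\(K\) is \(\Sigma\)-closed.

Take a solution with some \(\lambda_l \neq 0\). If the resulting \(x\) is
nonzero, the proof is complete. Otherwise, \(v_l\) is a linear combination of
the \(v_m\) with \(m \neq l\). For \(j_i \geq 2\), the power \(v_l^{j_i}\) is
then a linear combination of the mixed monomials \(v_l^{j_i-1}v_m\), so
\(\Tr(h_iv_l^{j_i}) = 0\). The same holds for \(j_i = 1\) by hypothesis, and so
\(v_l\) is the required element.
\end{proof}

The triangular pattern of exponents in \parref{construction-example} is
available for any finite set of primitive vectors:

\begin{Lemma}\label{construction-order}
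A finite set of primitive vectors in \(\ZZ_{\geq 0}^N\) admits an ordering
\(\rho_1,\ldots,\rho_M\) for which there are \(s_m, t_m \in \ZZ^N\),
\(1 \leq m \leq M\), satisfying
\[
\langle s_m,\rho_m\rangle = 1, \qquad
\langle t_m,\rho_m\rangle = -1, \qquad\text{and}\qquad
\langle s_m,\rho_l\rangle \geq 0,\;\; \langle t_m,\rho_l\rangle \geq 0
\;\;\text{for}\; l < m.
\]
\end{Lemma}

\begin{proof}
The points \(\bar\rho \coloneqq \rho/|\rho|\) are distinct, since the \(\rho\)
are primitive. Order them by nondecreasing Euclidean norm \(\|\bar\rho\|\). For
\(l < m\),
\[
0 < \|\bar\rho_m - \bar\rho_l\|^2
\leq 2\big(\|\bar\rho_m\|^2 - \langle \bar\rho_m, \bar\rho_l\rangle\big).
\]
Thus the rational linear form
\(\alpha \mapsto \|\bar\rho_m\|^2\sum_i \alpha_i - \langle\bar\rho_m,\alpha\rangle\)
vanishes on \(\rho_m\) and is positive on \(\rho_1,\ldots,\rho_{m-1}\). A
positive multiple of it is \(\langle \nu, -\rangle\) with \(\nu \in \ZZ^N\).
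Choose \(s \in \ZZ^N\) with \(\langle s,\rho_m\rangle = 1\), and take
\(s_m \coloneqq C\nu + s\) and \(t_m \coloneqq C\nu - s\) for a large integer
\(C\).
\end{proof}

Monomials that are not primitive lead to nonlinear equations for the unknowns
\(u_l\). These are solved by induction on the degree, which produces rational
functions of \(\theta\) rather than polynomials. The vectors \(t_m\) serve to
keep their denominators out of the monomials already treated.

\begin{Proposition}\label{construction-induction}
For all \(d, r \geq 1\), there is an integer \(D = D(d,r)\), depending only on
\(d\) and \(r\), with the following property. If \(K\) is \(\Sigma\)-closed and
\(n > D\), then for any \(h_1,\ldots,h_r \in E\) and any \(\Sigma\)-numbers
\(j_1,\ldots,j_r \leq d\), there exists \(x \in Q_D\) such that
\[
\Tr(h_1x^{j_1}) = \cdots = \Tr(h_rx^{j_r}) = 0.
\]
\end{Proposition}

\begin{proof}
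Since some \(h_i\) may be zero, the statement for \(r\) equations includes that
for fewer. Induct on \(d\). When \(d = 1\), the equations are linear and
\(D(1,r) \coloneqq r\) will do. Let \(d \geq 2\), put \(N \coloneqq 2^r\), and
apply \parref{construction-order} to the set of all primitive
\(\rho \in \ZZ_{\geq 0}^N\) with \(|\rho| \leq d\). Define integers by
descending induction on \(l = M, \ldots, 1\):
\[
c_l \coloneqq \sum\nolimits_{m > l} \langle s_m + t_m, \rho_l\rangle D_m
\quad\text{and}\quad
D_l \coloneqq D\big(d-1,\, rd(dc_l+1)\big).
\]
Let \(e \geq 1\) bound the absolute values of the entries of all \(s_m\) and
\(t_m\), and set \(D \coloneqq 4e(D_1 + \cdots + D_M)\). All of this depends
only on \(d\) and \(r\), and \(n > D\) implies \(n > D_l\) for each \(l\).

Given nonzero \(A_m, B_m \in R_{D_m}\) for \(1 \leq m \leq M\), form
\[
v \coloneqq \prod\nolimits_{m=1}^M A_m^{s_m}B_m^{t_m} \in (E^\times)^N.
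\]
By \parref{construction-order}, there is a factorization
\(v^{\rho_l} = w_l \cdot (A_l/B_l) \cdot z_l\), where
\[
w_l \coloneqq \prod\nolimits_{m < l}
A_m^{\langle s_m,\rho_l\rangle}B_m^{\langle t_m,\rho_l\rangle} \in E^\times
\quad\text{and}\quad
z_l \coloneqq \prod\nolimits_{m > l}
A_m^{\langle s_m,\rho_l\rangle}B_m^{\langle t_m,\rho_l\rangle} \in R_{c_l}.
\]
Now choose the pairs \((A_l,B_l)\) in the order \(l = 1,\ldots,M\). At step
\(l\), the element \(w_l\) is already known. Consider the equations
\[
\Tr(h_iw_l^g\theta^a \cdot u^g) = 0
\]
in the unknown \(u\), where \(1 \leq i \leq r\), \(g \leq d-1\) is a
\(\Sigma\)-number, and \(0 \leq a \leq gc_l\). There are at most
\(rd(dc_l+1)\) of them, so the inductive hypothesis provides a solution
\(u = A_l/B_l \in Q_{D_l}\). Whatever the later choices may be, \(z_l^g\) is a
linear combination of the \(\theta^a\) with \(0 \leq a \leq gc_l\). The
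resulting \(v\) therefore satisfies
\begin{equation}\label{construction-vanishing}
\Tr(h_iv^{g\rho_l}) = 0
\quad\text{for all \(i\), all \(l\), and all \(\Sigma\)-numbers \(g \leq d-1\).}
\tag{$\star$}
\end{equation}

This implies the hypothesis of \parref{construction-diagonal}. Indeed, let
\(|\alpha| = j_i\) and write \(\alpha = g\rho_l\). Then \(g\) divides \(j_i\),
so it is a \(\Sigma\)-number. If \(\alpha\) is mixed, then \(|\rho_l| \geq 2\)
and \(g \leq d/2 \leq d-1\); if \(j_i = 1\), then \(g = 1\). In both cases
\eqref{construction-vanishing} applies. Hence there is a nonzero solution \(x\)
in the span of \(v_1,\ldots,v_N\). Finally, \(B \coloneqq \prod_m (A_mB_m)^e\)
and each of \(Bv_1,\ldots,Bv_N\) are monomials in the \(A_m\) and \(B_m\) with
exponents between \(0\) and \(2e\). So \(B\) and \(Bx\) lie in \(R_D\), and
\(x \in Q_D\).
\end{proof}

\subsection{The general polynomial}\label{construction-general}
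For the rest of this section, let \(n \geq 5\), \(K \coloneqq F^\Sigma\), and
\(E \coloneqq K[T]/(P)\), with notation as in the Introduction. The field \(K\)
is \(\Sigma\)-closed and lies in the maximal solvable extension of \(F\). Since
the alternating group is perfect, it is contained in the Galois group of \(P\)
over \(K\). That group is therefore primitive and not solvable. In particular,
\(E\) is a field, and there are no fields strictly between \(K\) and \(E\).
Each vanishing power sum now saves a parameter, and rescaling saves one more:

\begin{Lemma}\label{construction-count}
Let \(J \subseteq \{1,\ldots,n\}\) be nonempty. If \(x \in E^\times\) satisfies
\(\Tr(x^j) = 0\) for all \(j \in J\), then \(x\) generates \(E\) over \(K\),
and \(\ed_\Sigma(n) \leq n - \#J - 1\).
\end{Lemma}

\begin{proof}
An element \(x \in K^\times\) has \(\Tr(x^j) = nx^j \neq 0\), so
\(x \notin K\) and \(E = K(x)\). Let \(I\) be the set of \(1 \leq j \leq n\)
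with \(\Tr(x^j) \neq 0\). Suppose some \(g > 1\) divides every element of
\(I\). By Newton's identities, the coefficient of \(T^{n-j}\) in the minimal
polynomial of \(x\) vanishes unless \(g\) divides \(j\). As the constant term
is nonzero, this is a polynomial in \(T^g\). Then \(x^g\) has degree less than
\(n\), so lies in \(K\), and the Galois group of \(P\) over \(K\) is solvable,
a contradiction.

Hence there are integers \(b_j\) with \(\sum_{j \in I} jb_j = -1\). Put
\(\lambda \coloneqq \prod_{j \in I}\Tr(x^j)^{b_j} \in K^\times\) and
\(y \coloneqq \lambda x\). Then \(\prod_{j \in I}\Tr(y^j)^{b_j} = 1\). By
Newton's identities again, the coefficients of the minimal polynomial of \(y\)
lie in the field generated over \(\kk\) by the \(\Tr(y^j)\) with \(j \in I\).
This has transcendence degree at most \(\#I - 1 \leq n - \#J - 1\).
\end{proof}

The restriction to \(\Sigma\)-numbers in \parref{construction-induction} cannot
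be relaxed. The obstruction is of the kind found by Reichstein and
Reichstein--Youssin in \cite{Reichstein, RY}; a proof is included for
completeness.

\begin{Proposition}\label{construction-necessary}
Let \(\ell \notin \Sigma\) be a prime, and let \(n = \ell^e \geq 5\). If
\(\ell\) divides \(j\), then \(\Tr(x^j) \neq 0\) for all \(x \in E^\times\).
\end{Proposition}

\begin{proof}
Order \(\mathbf{Q}^e\) lexicographically, and consider its subgroups
\(\Gamma \coloneqq \ZZ_{(\ell)}^e\) and \(\Gamma' \coloneqq \ell^{-1}\Gamma\).
Let \(\Omega\) be an algebraically closed field of transcendence degree \(n\)
over \(\kk\), and let \(H \subset H'\) be the fields of Hahn series
\(\sum c_\gamma t^\gamma\) over \(\Omega\) with exponents in \(\Gamma\) and
\(\Gamma'\), respectively. As \(\Gamma\) is \(p\)-divisible for
\(p \neq \ell\), the binomial series shows that \(H\) contains all \(p\)-th
roots of its elements for \(p \in \Sigma\). The extension \(H'/H\) is Galois of
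degree \(n\), a character \(\chi\) of \(\Gamma'/\Gamma\) acting by
\(t^\gamma \mapsto \chi(\gamma)t^\gamma\). So the trace of a series is \(n\)
times the sum of its terms with exponents in \(\Gamma\). For nonzero
\(x \in H'\), the leading exponent of \(x^j\) lies in
\(j\Gamma' \subseteq \Gamma\), whence \(\Tr_{H'/H}(x^j) \neq 0\).

It remains to obtain \(H'/H\) from \(E/K\) by extension of scalars. Let
\(\gamma_1,\ldots,\gamma_n\) represent \(\Gamma'/\Gamma\), let
\(z_1,\ldots,z_n \in \Omega\) be algebraically independent over \(\kk\), and
put \(y \coloneqq \sum z_it^{\gamma_i}\). The \(z_it^{\gamma_i}\) are
algebraically independent over the algebraic closure of \(\kk\), and the matrix
\((\chi(\gamma_i))\) is invertible, so the \(n\) conjugates of \(y\) are
algebraically independent as well. Thus \(H' = H(y)\), and there is an
embedding \(F \to H\) taking \(P\) to the minimal polynomial of \(y\). Any
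extension of it to algebraic closures carries \(K = F^\Sigma\) into \(H\), and
then \(E \otimes_K H \cong H'\).
\end{proof}

Putting these statements together gives Theorem A in the following form:

\begin{Theorem}\label{construction-main}
For a finite nonempty set \(J\) of positive integers, the following are
equivalent:
\begin{enumerate}
\item[\upshape(i)] every element of \(J\) is a \(\Sigma\)-number;
\item[\upshape(ii)] for all sufficiently large \(n\), the extension
\(F^\Sigma[T]/(P)\) of \(F^\Sigma\) has a generator \(x\) with
\(\Tr(x^j) = 0\) for all \(j \in J\).
\end{enumerate}
When they hold, \(\ed_\Sigma(n) \leq n - \#J - 1\) for all sufficiently large
\(n\). In particular, \(n - \ed_\Sigma(n) \to \infty\) whenever \(\Sigma\) is
nonempty.
\end{Theorem}

\begin{proof}
Given (i), apply \parref{construction-induction} with every \(h_i = 1\); then
\parref{construction-count} gives (ii) and the inequality. If (i) fails, then
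\parref{construction-necessary} shows that no such generator exists for
infinitely many \(n\). For the last statement, choose \(p \in \Sigma\) and take
\(J = \{1,p,\ldots,p^k\}\) with \(k\) arbitrary.
\end{proof}

\section{Degree bounds}\label{section-bounds}
This section proves Theorem B in \parref{bounds-main}. The first \(d\) power
sums are handled by the classical method, and another \(d\), of prime degree,
by the construction of \S\parref{section-construction}. Each half calls for
\(\log n\) of size roughly \(2^d\). These two costs add rather than multiply,
because the bound in \parref{bounds-primes} is linear in the dimension \(D\)
reserved for the classical method.

The classical half is Sylvester's process of removing one equation at a time in
exchange for polar equations, in the form given to it in
\cite{LS, Wooley:Local}. The degrees are tracked with power series, as in
\cite{SH} and \cite[\S2]{Cheng}.

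\begin{Lemma}\label{bounds-classical}
Assume \(K\) is \(\Sigma\)-closed for \(\Sigma\) the set of all primes, and let
\(d, N \geq 1\). A system over \(K\) consisting of at most \(N^{d-e+1}\) forms
of degree \(e\) for each \(1 \leq e \leq d\), in at least \((3N)^{2^{d-1}}\)
variables, has a nontrivial zero.
\end{Lemma}

\begin{proof}
Induct on \(d\), the case \(d = 1\) being linear algebra. Let \(d \geq 2\) and
fix the number of variables. Call \(\mu = (\mu_1,\ldots,\mu_d)\)
\emph{soluble} if every system with at most \(\mu_e\) forms of degree \(e\) has
a nontrivial zero. When \(\mu_d \geq 1\), define \(\mu'\) by
\[
\mu_1' \coloneqq \mu_1 + \cdots + \mu_d + 1, \qquad
\mu_e' \coloneqq \mu_e + \cdots + \mu_d \;\;\text{for}\; 1 < e < d, \qquad
\mu_d' \coloneqq \mu_d - 1.
\]
If \(\mu'\) is soluble, then so is \(\mu\). To see this, pad a given system
with zero forms so that it has exactly \(\mu_e\) forms of degree \(e\), and
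single out one form \(\Phi\) of degree \(d\). The others have a common zero
\(y \neq 0\), since \(\mu'\) is soluble. For each form \(G\) of the system,
expand \(G(y+z) = \sum_e G_e(z)\) with \(G_e\) homogeneous of degree \(e\).
Consider the \(G_e\) with \(G \neq \Phi\) and \(1 \leq e \leq \deg G\), the
\(\Phi_e\) with \(1 \leq e < d\), and one linear form not vanishing at \(y\).
These forms are counted by \(\mu'\), so they have a common zero \(z \neq 0\),
which is independent of \(y\). Every \(G \neq \Phi\) vanishes on the span of
\(y\) and \(z\), and \(\Phi(Xy+Yz) = \Phi(y)X^d + \Phi(z)Y^d\) has a nontrivial
zero.

Starting from \(\mu_e = N^{d-e+1}\), apply \(\mu \mapsto \mu'\) exactly \(N\)
times, after which no forms of degree \(d\) remain. Encode \(\mu\) by
\(g(X) \coloneqq \sum_{i=0}^{d-1}\mu_{d-i}X^i\). Modulo \(X^d\), the series for
\(\mu'\) is bounded coefficientwise by \((1-X)^{-1}g(X) + X^{d-1}\), so the
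final series is bounded by \((1-X)^{-N}g(X) + NX^{d-1}\). The coefficient of
\(X^i\) in \((1-X)^{-N}\) is at most \(N^i\). Hence, for \(1 \leq i \leq d-1\),
the final number of forms of degree \(d-i\) is at most
\[
(i+1)N^{i+1} + N \leq (i+2)N^{i+1} \leq (3N^2)^i.
\]
Since \((3 \cdot 3N^2)^{2^{d-2}} = (3N)^{2^{d-1}}\), the inductive hypothesis
for \(d-1\) and \(3N^2\) completes the proof.
\end{proof}

For \(N = 1\), this and \parref{construction-count} give the classical
estimate: \(\ed_{\mathrm{rad}}(n) \leq n-d-1\) for \(d \geq 2\) and
\(n \geq 3^{2^{d-1}}\).

In prime degree, every mixed exponent vector is primitive, and the
construction of \S\parref{section-construction} becomes linear algebra. It can
also be made economical by treating many monomials with each substitution. No
hypothesis on \(K\) is needed in the next statement.

\begin{Proposition}\label{bounds-primes}
Let \(\Pi\) be a set of \(d \geq 1\) primes, each at most \(L\), and let
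\(N \geq 2\) and \(D \geq 0\). If
\[
n > (LD+1)(1+L^2N^L)^{NdL},
\]
then there exists \(v \in (E^\times)^N\) such that \(\Tr(v^\alpha z) = 0\) for
all \(z \in R_{LD}\) and all mixed \(\alpha\) with \(|\alpha| \in \Pi\).
\end{Proposition}

\begin{proof}
Define the \emph{type} of such an \(\alpha\) to be the triple \((i,c,\ell)\),
where \(i\) is the largest index with \(\alpha_i \neq 0\),
\(c \coloneqq \alpha_i\), and \(\ell \coloneqq |\alpha|\). Thus
\(0 < c < \ell\), and the fraction \(c/\ell\) is in lowest terms. There are
\(M \leq NdL\) types, and at most \(N^L\) vectors of each type. Number the
types from \(1\) to \(M\) by increasing \(i\) and, for equal \(i\), by
increasing \(c/\ell\).

For the \(m\)-th type \((i,c,\ell)\), choose integers \(\sigma\) and \(\tau\)
with \(\sigma\ell - \tau c = 1\) and \(0 < \tau < \ell\); then
\(0 < \sigma \leq c\). Let \(s_m \in \ZZ^N\) be defined by
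\[
\langle s_m,\alpha\rangle = \sigma|\alpha| - \tau\alpha_i.
\]
This equals \(1\) if \(\alpha\) has type \(m\). If \(\alpha\) has an earlier
type, then either \(\alpha_i = 0\) or
\(\alpha_i/|\alpha| < c/\ell < \sigma/\tau\), and in both cases
\(0 < \langle s_m,\alpha\rangle \leq L^2\).

Put \(c_M \coloneqq LD\) and, for \(l = M,\ldots,1\), put
\(D_l \coloneqq N^L(c_l+1)\) and \(c_{l-1} \coloneqq c_l + L^2D_l\). Then
\[
D_l \leq c_0 + 1 = (LD+1)(1+L^2N^L)^M < n.
\]
Let \(v \coloneqq \prod_m u_m^{s_m}\), with nonzero \(u_m \in R_{D_m}\) to be
chosen. If \(\alpha\) has type \(l\) and \(z \in R_{LD}\), then
\[
v^\alpha z \in w_\alpha \cdot u_l \cdot R_{c_l},
\quad\text{where}\quad
w_\alpha \coloneqq \prod\nolimits_{m < l} u_m^{\langle s_m,\alpha\rangle},
\]
because \(c_l = LD + L^2\sum_{m > l}D_m\). Choose the \(u_l\) in increasing
order of \(l\), subject to \(\Tr(w_\alpha\theta^au_l) = 0\) for all \(\alpha\)
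of type \(l\) and all \(0 \leq a \leq c_l\). These are at most \(D_l\) linear
equations, so they have a nonzero solution in \(R_{D_l}\).
\end{proof}

\begin{Theorem}\label{bounds-main}
If \(d \geq 2\) and \(n \geq 2^{25d^62^d}\), then
\(\ed_{\mathrm{rad}}(n) \leq n-2d-1\).
\end{Theorem}

\begin{proof}
Let \(E/K\) be as in \parref{construction-general}, with \(\Sigma\) the set of
all primes. Let \(\Pi\) consist of the \(d\) smallest primes exceeding \(d\),
and put
\[
L \coloneqq 4d^2, \qquad N \coloneqq 2^d, \qquad D \coloneqq (3N)^{2^{d-1}}.
\]
The elements of \(\Pi\) are among the first \(2d\) primes. Since the \(k\)-th
prime is at most \(k^2\) for \(k \geq 2\), they are at most \(L\). Furthermore,
\(NdL = 4d^32^d\), and for \(d \geq 2\),
\begin{align*}
\log_2(LD+1) & \leq 3 + 2\log_2 d + (d+2)2^{d-1} < d^62^d, \\
\log_2(1+L^2N^L) & \leq 5 + 4\log_2 d + 4d^3 \leq 6d^3.
\end{align*}
So the hypothesis of \parref{bounds-primes} holds, and in particular \(n > D\).
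Let \(v\) be as provided there.

Choose nonzero \(f_1,\ldots,f_N \in R_D\) in turn so that the elements
\(y_i \coloneqq v_if_i\) satisfy \(\Tr(y^\beta) = 0\) whenever
\(1 \leq |\beta| \leq d\). This is possible: the conditions on \(f_i\) are
indexed by those \(\beta\) whose last nonzero entry is \(\beta_i\), and each is
the vanishing of a form of degree \(e = \beta_i\) on \(R_D\). The number of
degree \(e\) is the number of monomials of degree at most \(d-e\) in
\(i-1 < N\) variables, so is at most \(N^{d-e}\). As \(\dim R_D = D+1\),
\parref{bounds-classical} gives a nonzero solution.

Every \(x\) in the span of \(y_1,\ldots,y_N\) now satisfies \(\Tr(x^j) = 0\)
for \(1 \leq j \leq d\). If \(\alpha\) is mixed and \(|\alpha| \in \Pi\), then
\(f^\alpha \in R_{LD}\), and so
\(\Tr(y^\alpha) = \Tr(v^\alpha f^\alpha) = 0\). By
\parref{construction-diagonal}, this span contains a nonzero \(x\) with
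\(\Tr(x^\ell) = 0\) for all \(\ell \in \Pi\). Apply
\parref{construction-count} with \(J = \{1,\ldots,d\} \cup \Pi\), which has
\(2d\) elements.
\end{proof}

The largest \(d\) allowed by \parref{bounds-main} is
\((1-o(1))\log_2\log_2 n\), which gives the second assertion of Theorem B.

\begin{thebibliography}{FKW19}

\bibitem[Bir57]{Birch}
Bryan~J. Birch, \emph{Homogeneous forms of odd degree in a large number of
variables}, Mathematika \textbf{4} (1957), 102--105.

\bibitem[BR97]{BR:ED}
Joe Buhler and Zinovy Reichstein, \emph{On the essential dimension of a finite
group}, Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[BR99]{BR:Tschirnhaus}
Joe Buhler and Zinovy Reichstein, \emph{On Tschirnhaus transformations}, Topics
in Number Theory, Kluwer Academic Publishers, 1999, pp.~127--142.

\bibitem[Bra45]{Brauer}
Richard Brauer, \emph{A note on systems of homogeneous algebraic equations},
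Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

\bibitem[Che25]{Cheng}
Raymond Cheng, \emph{Unirationality of hypersurfaces via highly tangent lines},
arXiv preprint (2025).

\bibitem[FKW19]{FKW}
Benson Farb, Mark Kisin, and Jesse Wolfson, \emph{Modular functions and
resolvent problems}, with an appendix by Nate Harman, arXiv:1912.12536.

\bibitem[FW25]{FW}
Benson Farb and Jesse Wolfson, \emph{Essential dimension relative to branched
covers of degree at most \(n\)}, arXiv:2510.22786 (2025).

\bibitem[Ham37]{Hamilton}
William~R. Hamilton, \emph{Inquiry into the validity of a method recently
proposed by George B. Jerrard, Esq., for transforming and resolving equations
of elevated degrees}, Report of the Sixth Meeting of the British Association
for the Advancement of Science, 1837, pp.~295--348.

\bibitem[Kle84]{Klein}
Felix Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der
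Gleichungen vom f\"unften Grade}, Teubner, Leipzig, 1884.

\bibitem[LS83]{LS}
David~B. Leep and Wolfgang~M. Schmidt, \emph{Systems of homogeneous equations},
Invent. Math. \textbf{71} (1983), 539--549.

\bibitem[Rei99]{Reichstein}
Zinovy Reichstein, \emph{On a theorem of Hermite and Joubert}, Canad. J. Math.
\textbf{51} (1999), 69--95.

\bibitem[RS26]{RS}
Zinovy Reichstein and Federico Scavia, \emph{The resolvent degree of the
general polynomial of degree \(n\) is at most \(n-\sqrt{n}\)},
arXiv:2612.01424 (2026).

\bibitem[RY02]{RY}
Zinovy Reichstein and Boris Youssin, \emph{Conditions satisfied by
characteristic polynomials in fields and division algebras}, J. Pure Appl.
Algebra \textbf{166} (2002), 165--189.

\bibitem[SH87]{SH}
James~J. Sylvester and James Hammond, \emph{On Hamilton's numbers}, Philos.
Trans. Roy. Soc. London Ser. A \textbf{178} (1887), 285--312.

\bibitem[Woo98]{Wooley:Local}
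Trevor~D. Wooley, \emph{On the local solubility of Diophantine systems},
Compositio Math. \textbf{111} (1998), 149--165.

\bibitem[Woo16]{Wooley:Solvable}
Trevor~D. Wooley, \emph{Solvable points on smooth projective varieties},
Monatsh. Math. \textbf{180} (2016), 391--403.

\end{thebibliography}
\end{document}
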